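\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\g}{\mathbf g}
\newcommand{\bb}{\mathbf b}
\newcommand{\ga}{\boldsymbol\gamma}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\les}{\lesssim}
\newcommand{\hi}{{\hat\iota}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
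\newcommand{\prt}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\dv}{div}

\title[Strauss type wave system for all powers]{Sharp lifespan for the Strauss type wave system on asymptotically flat space-times, for all powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the \emph{Strauss} type wave system on $(1+3)$-dimensional asymptotically flat space-times which admit a weak local energy estimate. For all powers $p_1,p_2>1$, we prove that small solutions are global above the critical curve. On and below the curve we obtain lower bounds of the lifespan which are sharp in general. Earlier results required $p_1,p_2\ge2$ and were not sharp on the curve. The metric need not be stationary, and the data need not have compact support. The proof rests on $L^1$--$L^a$ estimates in retarded time, valid for every $a>1$.
\end{abstract}

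\maketitle

\section{Introduction}

Let $M=\R^+\times(\R^3\setminus\mathcal K)$, where $\mathcal K\subset B(0,R_0)$ is smooth and possibly empty, and let $\g$ be an asymptotically flat Lorentzian metric on $M$. With $\hi=3-\iota$, we ask for how long small solutions of
\begin{equation}\label{sys}
\square_\g u_\iota=F_{p_\iota}(u_\hi),\qquad (u_\iota,\pa_tu_\iota)|_{t=0}=(f_\iota,g_\iota),\qquad \iota=1,2,
\end{equation}
exist. Here $1<p_1\le p_2$, and the real functions $F_p\in C^1(\R)\cap C^2(\R\setminus\{0\})$ obey
\begin{equation}\label{Fp}
\sum_{j\le2}|u|^j|F_p^{(j)}(u)|\les|u|^p,\qquad 0<|u|\ll1,
\end{equation}
as $\pm|u|^p$ and $\pm|u|^{p-1}u$ do. The answer is expressed through
\begin{equation}\label{life}
\sigma=\frac{p_2+2+1/p_1}{p_1p_2-1}-1,\qquad
T_\ep=\begin{cases}
c\ep^{-1/\sigma},&\sigma>0,\\
\exp(c\ep^{-p_1(p_1p_2-1)}),&\sigma=0,\ p_1<p_2,\\
\exp(c\ep^{-p_1(p_1-1)}),&\sigma=0,\ p_1=p_2,\\
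\infty,&\sigma<0.
\end{cases}
\end{equation}

\subsection{History and some discussion}
In \emph{Minkowski} space-time, the critical power $1+\sqrt2$ of the single equation was found by John \cite{John}, and the curve $\sigma=0$ by Del Santo, Georgiev and Mitidieri \cite{DGM}. For $F_p=|u|^p$, $\sigma\ge0$ and suitable compactly supported data of size $\ep$, the lifespan is at most $T_\ep$ with a large constant $c$; see \cite{AKT,ISW}. Matching lower bounds in flat space-time are in \cite{AKT}.

On black hole and general asymptotically flat backgrounds, the single equation was treated in \cite{LMSTW,MW,Wang}. Metcalfe and Spencer \cite{MS} proved global existence for \eqref{sys} when $\sigma<0$ and $p_1>2$. The closest work to ours is that of Dai, Fang and Wang \cite{DFW}, which covers $p_1\ge2$. It gives \eqref{life} for $\sigma\ne0$. For $\sigma=0$ it gives $\exp(c\ep^{-2(p_1-1)})$ if $p_1>2$, and $\exp(c\ep^{-2+\de})$ if $p_1=2$. In the latter case $p_1=2$, it needs either compactly supported data or a metric which is stationary and split near infinity.

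The critical curve extends down to $p_1=1$, and three difficulties appear for $p_1<2$. First, the radiation field of $u_2$ has to lie in $L^{p_1}$ of retarded time. This requires a rate of decay, while the local energy assumption contains no rate, loses a derivative, and comes with no scaling vector field. Second, $p_2$ is large, so almost no loss is allowed in the interior decay of $u_1$. Third, $F_{p_1}$ is not $C^2$.

We replace the weighted \emph{Strichartz} estimates of the above works by a curved analogue of the radial $L^1$--$L^a$ estimates of flat space, as used in \cite{LS}. Near infinity we apply the $r^p$ method of Dafermos and Rodnianski \cite{DR} in Bondi type coordinates, as in \cite{Mos,Oliver}. Two known refinements are adapted to slowly decaying, time dependent coefficients. One is the use of $r^2\pa_r(r\phi)$, with the spherical mean treated separately \cite{AAG}. The other is improved interior decay through the time derivative \cite{Schlue,Mos}. The $r^p$ method was recently applied to the \emph{Strauss} problem with damping in \cite{AMW}. As in \cite{LMSTW}, the compact region is handled by the local energy assumption, from which we first extract a rate of decay.

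\subsection{Hypotheses}
Throughout, $\g$ and $\g^{-1}$ are smooth with bounded derivatives, and the level sets of $t$ are uniformly spacelike. The boundary $\R^+\times\pa\mathcal K$, if present, is of one of two kinds. It may be uniformly spacelike and outflowing, as inside a black hole, with no boundary condition. Or it may be uniformly timelike, with the Dirichlet condition; the data are then taken to vanish in a fixed neighborhood of $\pa\mathcal K$. The usual linear theory thus holds on bounded time intervals.

\begin{hyp}[Space-time assumption]
With $\mathbf m$ the Minkowski metric,
\begin{equation}\tag{H1}\label{H1}
\g=\mathbf m+\ga^1+\ga^2,\qquad
\sum_{n\ge0}\|\jb x^{|\alpha|+j-1}\pa^\alpha\ga^j_{\mu\nu}\|_{L^\infty_{t,x}(\jb x\sim2^n)}<\infty
\end{equation}
for all $\alpha$ and $j=1,2$, and $\ga^1$ is spherically symmetric.
\end{hyp}

\begin{hyp}[Local energy assumption]
There is $R_1>R_0$ such that, for $k=0,\dots,4$, every solution of $\square_\g\phi=G$ which vanishes near $t=0$ satisfies
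\begin{equation}\tag{H2}\label{H2}
\|\pa^{\le k}\phi\|_{LE_\g}\les\|\pa^{\le k}G\|_{L^1_tL^2_x},
\end{equation}
where
\[
\|\phi\|_{LE_\g}=\|\pa\phi\|_{L^\infty_tL^2_x}+\sup_{n\ge0}\big\|2^{-n/2}1_{|x|\ge R_1+1}|\pa\phi|+2^{-3n/2}|\phi|\big\|_{L^2_{t,x}(\jb x\sim2^n)}.
\]
\end{hyp}

These are the first two hypotheses of \cite{DFW,Wang}; we need the second only for zero data. See \cite{MW,Wang} for examples.

\subsection{Main results}
The first result is linear. The notation is fixed in Section \ref{S2}. Roughly, $\cS$ is the forward solution operator and $\chi_T$ is a cutoff to $t+|x|\les T$. The number $[G]_\la$ measures $r^2G$ on $r\sim\la$ in $L^1$ of retarded time, with $k$ derivatives. The norms $Y_\mu$ and $Y^*_\mu$ measure $r\phi$ on $r\sim\mu$ in $L^a$ of retarded time, with $l$ derivatives.

\begin{thm}\label{T1}
Assume \eqref{H1} and \eqref{H2}. Let $1<a<\infty$, $1<k\le3$, $1<l<2$, and let $\de>0$ be sufficiently small. Set
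\[
e=\max\Big\{0,\frac{l-a(k-1)}{2a}+\de\Big\},\qquad \cN=\sum_\la\la^{-1+\de}[G]_\la .
\]
If $G$ vanishes for $t\le2t_*$, then $\phi=\chi_T\cS G$ satisfies, uniformly in $T\ge2$ and $\mu$,
\begin{align}
\|\phi\|_{L^\infty}&\les\cN,\label{Linf}\\
\|\phi\|_{Y^*_\mu}&\les\sum_\la\min(1,\mu/\la)^{1-\de}\max(\mu,\la)^{1/a}[G]_\la+\mu^{1/a}T^e\cN.\label{Ystar}
\end{align}
If moreover $l-k<2/a$, then
\begin{equation}\label{Y}
\|\phi\|_{Y_\mu}\les\big\|\min(1,\mu/\la)^{1-\de}\la^{1/a}[G]_\la\big\|_{\ell^a_\la}+T^e\cN.
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Assume \eqref{H1} and \eqref{H2}, and let $1<p_1\le p_2$. For sufficiently regular and decaying data of small size $\ep$, the problem \eqref{sys} has a solution up to the time $T_\ep$ in \eqref{life}.
\end{thm}

\begin{remark}
Theorem \ref{T3} is the precise statement. By the upper bounds recalled above, neither the region $\sigma<0$ nor any exponent in \eqref{life} can be improved under our hypotheses. At $(p_1,p_2)=(2,7/2)$, for example, we obtain $\exp(c\ep^{-12})$ in place of $\exp(c\ep^{-2+\de})$. Sharpness has the same meaning as in \cite{DFW}: we do not prove blow up on each individual background.
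\end{remark}

\begin{remark}
We have not optimized the decay of the data, and \cite{DFW} permits slower decay in its range. We also do not assert a uniform bound on the energy. Indeed $F_{p_1}(u_2)$ need not lie in $L^1_tL^2_x$ when $p_1\le2$, and we apply \eqref{H2} only to sources with bounded spatial support.
\end{remark}

\section{Notations}\label{S2}

We write $A\les B$ for $A\le CB$, $\jb x=(1+|x|^2)^{1/2}$, and $\pa$ for space-time derivatives. A function belongs to $S^m$ if its derivatives of order $j$ are $O(|x|^{m-j})$ for large $|x|$, uniformly in time. We write $S^m_o$ if $O$ can be replaced by $o$, and $S^m_1$ if the constants are summable over dyadic annuli. The next lemma, proved in Section \ref{ss:coord}, provides our coordinates.

\begin{lemma}\label{coord}
Assume \eqref{H1} and let $\de_0>0$ be small. After extending $\g$ to $t<0$, there are coordinates $(\tau,y)$, $y=r\omega$, $r\ge1$, on the complement of a region where $|x|$ is bounded, and an operator
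\[
\cP=2r^{-1}\pa_\tau\pa_r\,r-\cA,\qquad \cA=\dv_y\bb\nabla_y,
\]
on $\R\times\R^3$, with the following properties.
\begin{enumerate}
\item $r\approx|x|\ge R_1+1$ and $\pa_\tau t\approx\pa_rt\approx1$. The Jacobian matrix of the change of variables and its inverse are in $S^0$.
\item $\cP=-J\square_\g$ for $r\ge2$, where $J^{\pm1}\in S^0$.
\item $\bb=A(\tau,r)\,\omega\otimes\omega+B(\tau,r)(I-\omega\otimes\omega)+\mathbf h$ is symmetric, with $A=B=1$ and $\mathbf h=0$ near $r=0$ (in fact for $r\le1$). For $|\alpha|\le20$,
\begin{equation}\label{small}
|\pa^\alpha(A-1,B-1)|+\max(1,r)|\pa^\alpha\mathbf h|\le\de_0r^{-|\alpha|}.
\end{equation}
\item There is $t_*\ge4$ such that $t$ decreases by at most $t_*$ along any future causal curve of $\cP$ with endpoints in $\{r\ge2\}$.
\end{enumerate}
\end{lemma}

In the variables $(\tau+r,y)$, the operator $\cP$ is a small smooth perturbation of the flat wave operator, and $\tau+r$ is a time function. Solutions of $\cP w=G$ are always forward solutions. We fix $\de_0$ small in terms of $\de$. We put $X=r\pa_r$, at fixed $\tau$, and $Z=\{X,\Omega\}$, where $\Omega$ denotes the rotations in $y$.

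Let $\cD=M\setminus\{r\ge8\}$ and $\cC=\{2<r<8\}$. Let $\cD_j,\cC_j$ be their parts in the slab $|t-j|<1$. The norm of $\ell^bH^s(\cD)$ is the $\ell^b$ norm of the sequence of \emph{space-time} norms $\|\phi\|_{H^s(\cD_j)}$, and similarly for $\cC$. If no domain is indicated, whole slabs are used. For bounded $r$, unit slabs in $t$ and unit slabs in $\tau$ give equivalent norms. For dyadic $\mu$,
\[
\|\phi(\tau)\|_{H^s_\mu}=\|\phi(\tau,\mu\,\cdot)\|_{H^s(1/2<|y|<2)},
\]
and $L^\infty_\mu$ is defined likewise.

In Theorem \ref{T1} and Section \ref{S4}, $\la$ and $\mu$ range over $\{1,8,16,32,\dots\}$. With $s=2-(2-l)/a\in(l,2)$, we set
\[
[G]_1=\|G\|_{\ell^1H^k(\cD)},\qquad \|\phi\|_{Y_1}=\|\phi\|_{Y_1^*}=\|\phi\|_{\ell^aH^s(\cD)}.
\]
For $\la,\mu\ge8$ we set
\begin{gather*}
[G]_\la=\la^2\|G\|_{L^1_\tau H^k_\la},\qquad \|\phi\|_{Y_\mu}=\mu\|\phi\|_{L^a_\tau(H^l_\mu\cap L^\infty_\mu)},\\
\|\phi\|_{Y^*_\mu}=\mu^{1+1/a}\big\|\,\|\phi\|_{L^\infty_\tau(I)L^\infty_\mu}+\mu^{-1/2}\|\phi\|_{L^2_\tau(I)H^l_\mu}\big\|_{\ell^a_I},
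\end{gather*}
where $I$ runs through the intervals $[n\mu,(n+1)\mu)$.

Finally, $\cS G$ is the solution of $\square_\g\phi=G$ with zero data. We let $\chi_T=\chi(t/T)\chi(|x|/6T)$, with $\chi$ smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The smooth functions $\chi_0(r)$ and $\chi_1(r)$ increase from $0$ to $1$ on $[2,3]$ and on $[3,4]$ respectively, and are extended by zero inside. Linear estimates are proved for smooth compactly supported sources and extended by density.

\section{Proof of Theorem \ref{T1}}

We first list the ingredients. The main one describes the wave generated by a box of size $\la$.

\begin{prop}\label{ext}
Let $1\le k\le4$ and $\la\ge1$ be dyadic. Let $\cP w=G$, where $G$ is supported in $\{0\le\tau\le\la/16,\ \la/2\le r\le2\la\}$ and $\la^2\|G\|_{L^1_\tau H^k_\la}\le1$. For dyadic $\La\ge\la$ let $I_\La=\{\La\le\tau+\la<2\La\}$. Then, for all dyadic $\mu>0$ and $0\le\theta\le1-3\de$,
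\begin{equation}\label{ext1}
\mu\La^{-\theta/2}\|w\|_{L^{2/\theta}(I_\La)H^{k+\theta}_\mu}\les(\la/\La)^{1-2\de}\min(1,\mu/\La).
\end{equation}
The same bound holds for $\mu\|w\|_{L^\infty(I_\La)L^\infty_\mu}$ if $k>1$, and for $\mu\|w\|_{L^\infty(I_\La)H^{k+1}_\mu}$ if $\mu\le\La/8$. Moreover, for $\mu\le16\la$,
\begin{equation}\label{ext2}
\|Zw\|_{L^2(I_\La)H^k_\mu}\les\la^{-1/2}(\mu/\la)^{1-\de}(\la/\La)^{5/2-3\de}.
\end{equation}
\end{prop}

The hypotheses are invariant under translations in $\tau$. The proposition has the following consequences for waves entering and leaving the compact region.

\begin{lemma}\label{loc}
Let $1\le k\le4$ and $\cP w=G$.
\begin{enumerate}
\item If $G$ is as in Proposition \ref{ext} and vanishes for $r<8$, then $\|\pa w\|_{\ell^1H^k(\cC)}\les\la^{-1+\de}$.
\item If $G$ is supported in $\{3\le r\le9,\ |t-j|\le1\}$, then
\[
\|w\|_{H^{k+1}(\cC_n)}\les\jb{n-j}^{-2+2\de}\|G\|_{H^k}.
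\]
\item Let $G$ be supported in $\{3\le r\le9\}$. Let $k>1$, $0\le\theta\le1-3\de$, $b\le2/\theta$ and $1/b_1=1/b+3\de\le1$. Then, for $\mu\ge8$,
\[
\mu\big\|\,\|w\|_{L^\infty_\tau(n,n+1)L^\infty_\mu}+\|w\|_{L^{2/\theta}_\tau(n,n+1)H^{k+\theta}_\mu}\big\|_{\ell^b_n}\les\|G\|_{\ell^{b_1}H^k}.
\]
\end{enumerate}
\end{lemma}

Combining this with \eqref{H2}, we trade regularity for decay in the compact region.

\begin{prop}\label{int}
Let $G$ vanish for $r>9$ and for $t\le2$. Let $1\le k\le4$, $0\le s\le k+1$ and $1/b=\max\{0,\min(1,\frac{k+1-s}2)-3\de\}$. Then
\begin{equation}\label{int1}
\|\cS G\|_{\ell^bH^s(\cD)}\les\|G\|_{\ell^1H^k}.
\end{equation}
If $s\le k$, the same bound holds for $\|\cS G\|_{\ell^bH^{s+1}(\cC)}$. Furthermore, whenever $1/b_2=1/b_1+5\de\le1$,
\begin{equation}\label{int2}
\|\cS G\|_{\ell^{b_1}H^3(\cD)}\les\|G\|_{\ell^{b_2}H^4}.
\end{equation}
\end{prop}

These statements are proved below, and assembled in Section \ref{ss:ass}.

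\subsection{Proof of Lemma \ref{coord}}\label{ss:coord}
For the moment $r=|x|$ is large. We extend the coefficients of $\ga^1$ and $\ga^2$ to $t<0$ by Seeley's reflection formula, cut off at the scale $r$. This preserves \eqref{H1}.

\prt{Part 1: The radial part}
The outgoing radial null curves of $\mathbf m+\ga^1$ solve $dt/dr=v(t,r)$, with $v-1\in S^0_1$. Since $\pa_tv$ is integrable in $r$ uniformly in $t$, the variational equation allows us to label them as $t=\Theta(s,r)$ so that
\[
\pa_s\Theta(s,r)=\exp\Big(-\int_r^\infty(\pa_tv)(\Theta(s,r'),r')\,dr'\Big).
\]
Differentiating this identity and $\pa_r\Theta=v$, we get $\pa_s\Theta-1,\ \pa_r\Theta-1\in S^0_o$ by induction. In the coordinates $(s,x)$, the inverse metric is therefore a sum of three terms: the flat one in retarded coordinates, a spherically symmetric term in $S^0_o$ with no $ss$ component, and a term in $S^{-1}_1$.

\prt{Part 2: The short range part}
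Consider covectors $\zeta\,ds+\eta\cdot d\omega+\xi\,dr$ with $(\zeta,\eta)$ near $(1,0)$. The null condition has a small root $\xi=-H(s,r,\omega,\zeta,\eta)$, homogeneous of degree one in $(\zeta,\eta)$. As symbols in $(s,r)$, depending smoothly on $(\omega,\zeta,\eta)$, we have $H\in S_1^{-1}$ and $\pa_\eta H\in S^{-2}$.

The Hamilton field of $H$ and its derivatives are thus integrable in $r$. By contraction, for each $(\tau,\omega')$ there is a unique trajectory with $(s,\omega,\zeta,\eta)\to(\tau,\omega',1,0)$ as $r\to\infty$. Differentiate the integral equation, and note that $s$-derivatives of $H$ gain $r^{-1}$. This gives, inductively, $s-\tau\in S^0$ and $\omega-\omega'\in S^{-1}$ as functions of $(\tau,r\omega')$. Hence $(\tau,r\omega')$ are coordinates for large $r$, and they differ from $(s,x)$ by an element of $S^0$. The above decomposition of the inverse metric persists, with last term in $S^{-1}$.

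By homogeneity, the flow preserves $\zeta\,ds+\eta\cdot d\omega$, and $\zeta\pa_rs+\eta\cdot\pa_r\omega=H$. Letting $r\to\infty$, we find $\zeta\,ds+\eta\cdot d\omega-H\,dr=d\tau$. So $d\tau$ is null and its gradient is parallel to $\pa_r$. In other words, $\g^{\tau\tau}=\g^{\tau\omega'}=0$.

\prt{Part 3: The area radius}
Let $\rho^2=-\g^{\tau r}\sqrt{|\g|}$, where the density is taken relative to $d\tau\,dr\,d\omega'$. This quantity does not depend on the choice of the radial variable. It satisfies $\rho=\rho_1(\tau,r)+S^0$ with $\rho_1-r\in S^1_o$. We take $y=\rho\omega'$, and from now on write $y=r\omega$. In the coordinates $(\tau,y)$ we have $\g^{\tau\tau}=0$ and $\sqrt{|\g|}\g^{\tau i}=-\omega^i$. Consequently $\sqrt{|\g|}\,\square_\g=-\cP$ with $\bb^{ij}=\sqrt{|\g|}\g^{ij}$. Here $A-1,B-1\in S^0_o$ and $\mathbf h\in S^{-1}$. Divide $(\tau,y)$ by a large constant, and cut off $A-1$, $B-1$, $\mathbf h$ in $1\le r\le2$. This proves (1)--(3).

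Along a causal curve $\tau$ is nondecreasing, and so is $t$ while $r\ge2$. Compare the first and last points of the curve on $\{r=2\}$. Since $\pa_\tau t>0$, and $t$ has bounded oscillation on each sphere $\{r=2,\ \tau=\mathrm{const}\}$, we obtain (4).

\subsection{Proof of Proposition \ref{ext}}
The conditions \eqref{small} are preserved by the rescaling which makes $\la=1$, so we assume $\la=1$. Until Part 4, $k$ is an integer.

We may cut off $A-1$, $B-1$ and $\mathbf h$ at a large radius. This does not change $w$ on a given compact set, and no constant below depends on that radius. Put $\psi=rw$ and $z=X\psi$. Then $\psi$, $z$ and $Zw$ are $O(r)$ at the origin. By Kirchhoff's formula, $\psi$ is smooth in $1/r$ at infinity, so that $\psi=O(1)$ and $z,w=O(1/r)$ there. The same holds after applying $Z$ or $\pa_\tau$. This justifies the computations below.

The equation reads
\begin{equation}\label{eqz}
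2r\pa_\tau z=Q\psi+r^3G,\qquad Q=r^3\cA r^{-1}=XA(X-1)+B\Delta_\omega+Q_{\mathbf h}.
\end{equation}
The operator $Q_{\mathbf h}$ is of second order in $Z$, with coefficients $O(\de_0\min(1,r^{-1}))$. We work on the cylinder $(\log r,\omega)\in\R\times\Sp^2$, with its $L^2$ product $\jb{\cdot,\cdot}$, and write
\[
\|f\|_{n,\nu}=\|r^{-\nu}f\|_{H^n(\R\times\Sp^2)},\qquad E_\nu(\tau)=\|z(\tau)\|_{k,\nu}.
\]

Two facts will be used. First, let $\mathcal B$ be a differential operator of order $2n+1$ on the cylinder, whose coefficients are real and $O(\de_0)$ together with their derivatives. Then $\mathcal B+\mathcal B^*$ has order $2n$, so
\begin{equation}\label{odd}
|\jb{\mathcal Bf,f}|\les\de_0\|f\|_{H^n}^2 .
\end{equation}

Second, let $\mathbf D=M_0^2-X^2-\Delta_\omega$, with $M_0$ large and fixed before $\de_0$. Let $\xi$ be dual to $\log r$, and let $m\in\{0,2,6,\dots\}$ be the eigenvalue of $-\Delta_\omega$. The symbol of $r^{-1/2}\mathbf Dr^{1/2}$ is $d-i\xi$, where $d=M_0^2-\frac14+\xi^2+m$. If $|\pi|\les\jb\xi(1+\xi^2+m)$, then for $0\le n\le4$,
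\begin{equation}\label{symb}
\operatorname{Re}\,(d-i\xi)^n\pi=d^n\Big(\operatorname{Re}\pi+\frac{n\xi\operatorname{Im}\pi}d+O\Big(\frac{1+\xi^2+m}{M_0}\Big)\Big).
\end{equation}
Below, $\kappa=\nu+\frac12$ and $\varsigma=\kappa+i\xi$, which is the symbol of $r^{-\kappa}Xr^\kappa$.

\prt{Part 1: The basic hierarchy}
Let $|\nu|\le\frac12-\de$; here $k=0$ is allowed. We differentiate $\jb{\mathbf D^kr^{-\nu}z,r^{-\nu}z}\approx E_\nu^2$ in $\tau$, and regard the result as a quadratic form in $r^{-\kappa}\psi$. The flat part $X^2-X+\Delta_\omega$ of $Q$ gives the symbol \eqref{symb} with $n=k$ and $\pi=\varsigma\,\overline{(\varsigma^2-\varsigma-m)}$. We compute
\[
\operatorname{Re}\pi=-(1-\kappa)|\varsigma|^2-\kappa m,\qquad \xi\operatorname{Im}\pi=-\xi^2(|\varsigma|^2+m).
\]
Since $\de\le\kappa\le1-\de$, this part is at most $-c\|\psi\|^2_{k+1,\kappa}$. The rest of $Q$ gives a form of order $2k+3$, which is absorbed by \eqref{odd}. So, for $r^2G=G'+G''$ and $\tau\in[\tau_1,\tau_2]$,
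\begin{equation}\label{hier}
\|E_\nu\|_{L^\infty_\tau}+\big\|\|\psi\|_{k+1,\nu+\frac12}\big\|_{L^2_\tau}\les E_\nu(\tau_1)+\big\|\|G'\|_{k,\nu}\big\|_{L^1_\tau}+\big\|\|G''\|_{k,\nu-\frac12}\big\|_{L^2_\tau}.
\end{equation}

Suppose $G=0$ on $[\tau_1,\tau_2]$. For $0\le\theta\le1$, the inequality $E_{\nu+\theta/2}\le CE_\nu^{1-\theta}E_{\nu+1/2}^\theta$ bounds $E_{\nu+\theta/2}$ in $L^{2/\theta}_\tau$. Choose a time at which this function is at most its mean, and apply \eqref{hier} from that time. Doing so at most twice, we get
\begin{equation}\label{dec}
E_{\nu'}(\tau_2)\les(\tau_2-\tau_1)^{\nu-\nu'}E_\nu(\tau_1),\qquad -\tfrac12+\de\le\nu\le\nu'\le\tfrac12-\de .
\end{equation}

\prt{Part 2: A stronger weight}
Now $k\ge1$, $\nu=-1+\de$ and $\kappa=-\frac12+\de$. Put $\zeta=z/B$ and $W=(X+1)\zeta$. Dividing \eqref{eqz} by $B$, and then applying $X$, we have
\begin{align}
2r\pa_\tau\zeta&=(X-1)\zeta+\Delta_\omega\psi+\mathcal R_1\zeta+V\psi+B^{-1}(Q_{\mathbf h}\psi+r^3G),\label{eqzeta}\\
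2r\pa_\tau W&=(X^2-X+\Delta_\omega)\zeta+\mathcal R_2\zeta+(XV)\psi+XB^{-1}(Q_{\mathbf h}\psi+r^3G).\notag
\end{align}
Here $V=-(XA)/B$, and $\mathcal R_j$ is an operator of order $j$ with radial coefficients of size $O(\de_0)$. The operator $\mathcal R_1$ includes the term $-2r\pa_\tau B/B$. Dividing by $B$ first ensures that the long range part produces no term $\Delta_\omega\psi$ in the second equation.

Let $\bar\zeta$ be the spherical mean of $\zeta$, and let
\[
\mathcal E=\jb{\mathbf D^{k-1}r^{-\nu}W,r^{-\nu}W}+C_1\|\bar\zeta\|_{0,\nu}^2.
\]
In the derivative of the first term, the flat part is a form in $r^{-\kappa}\zeta$. Its symbol is \eqref{symb} with $n=k-1$ and $\pi=(\varsigma+1)\overline{(\varsigma^2-\varsigma-m)}$, where
\[
\operatorname{Re}\pi=-(2-\kappa)|\varsigma+1|^2-(1+\kappa)(m-2),\qquad \xi\operatorname{Im}\pi=-\xi^2(|\varsigma+1|^2+m-2).
\]
The symbol is at most $-cd^{k-1}(1+\xi^2+m)$, except when $m=0$ and $\xi$ is bounded. By the spherical mean of \eqref{eqzeta}, the flat part of the derivative of the second term is $-C_1(1-\kappa)\|\bar\zeta\|_{0,\kappa}^2$. For large $C_1$, the two flat parts together are therefore at most $-c\|\zeta\|_{k,\kappa}^2$.

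The remaining terms are estimated as follows.
\begin{itemize}
\item Those with $\mathcal R_j$ are $O(\de_0\|\zeta\|_{k,\kappa}^2)$, by \eqref{odd}.
\item Those with $V$ are $O(\de_0\mathcal E^{1/2}\|\psi\|_{k-1,\de})$, and $\|\psi\|_{k-1,\de}\les E_\de$ by Hardy's inequality.
\item Those with $Q_{\mathbf h}$ are forms in $\psi$ of order at most $2k+3$, with an extra factor $r^{-1}$. By \eqref{odd} they are $O(\|\psi\|^2_{k+1,\de})$, whose integral in $\tau$ is $O(1)$ by \eqref{hier}.
\item Those with $G$ are $O(\mathcal E^{1/2}\|G\|_{H^k_1})$.
\end{itemize}
Integrating, we arrive at
\[
\|E_{-1/2+\de}\|_{L^2(0,\tau)}\les\Phi(\tau):=1+\de_0\int_0^\tau E_\de\,d\tau'.
\]
For $\tau\ge1$, choose a good time in $[\tau/4,\tau/2]$ and use \eqref{dec}. This gives $E_\nu(\tau)\les\tau^{-1-\nu+\de}\Phi(\tau)$ for all $|\nu|\le\frac12-\de$. The case $\nu=\de$ says that $\Phi'\le C\de_0\Phi/\tau$, so $\Phi\les\tau^\de$ if $\de_0$ is small. Together with \eqref{hier}, this yields
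\begin{equation}\label{main}
\|E_\nu\|_{L^\infty(I_\La)}+\big\|\|\psi\|_{k+1,\nu+\frac12}\big\|_{L^2(I_\La)}\les\La^{-1-\nu+2\de},\qquad|\nu|\le\tfrac12-\de .
\end{equation}

\prt{Part 3: Interior decay}
For $|\nu|\le1-\de$ we claim that
\begin{equation}\label{ell}
\|Zw\|_{k,\nu}\les\|r^2\cA w\|_{k-1,\nu}.
\end{equation}
On spherical harmonics of degree $\ell$, we have $r^2\Delta=(X-\ell)(X+\ell+1)$. For $\ell\ge1$ its symbol on the line $\operatorname{Re}X=\nu$ has modulus $\gtrsim\xi^2+\ell^2$. For $\ell=0$ we invert $X+1$ on $Xw$. This proves \eqref{ell} for $\Delta$. The difference $r^2(\cA-\Delta)w$ is $O(\de_0)Z^{\le1}Zw$, and is absorbed.

For $\tau\ge1/16$, \eqref{eqz} says that $2\pa_\tau z=r^2\cA w$. Also $\pa_\tau w$ solves the equation with source $(\pa_\tau\cA)w$, and \eqref{small} and \eqref{ell} give
\[
\|r^2(\pa_\tau\cA)w\|_{k-1,\nu-\frac12}\les\de_0\|Zw\|_{k,\nu+\frac12}\les\de_0\|\pa_\tau z\|_{k-1,\nu+\frac12}.
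\]
This source is absorbed in \eqref{hier}. So \eqref{hier} and \eqref{dec} hold for $\pa_\tau w$, with $k-1$ in place of $k$ and no source.

Let $\tau\in I_\La$ with $\tau\ge1/8$. By \eqref{main}, at some time in $[\tau/2,3\tau/4]$,
\[
\|\pa_\tau z\|_{k-1,-\frac12+\de}\les\|\psi\|_{k+1,\frac12+\de}\les\La^{-3/2+\de}.
\]
Applying \eqref{dec}, \eqref{hier} and \eqref{ell}, we conclude that for $|\nu|\le\frac12-\de$,
\begin{equation}\label{inner}
\|Zw(\tau)\|_{k,\nu}+\big\|\|Zw\|_{k,\nu+\frac12}\big\|_{L^2(\tau,\infty)}\les\La^{-2-\nu+2\de}.
\end{equation}

\prt{Part 4: Conclusion}
By complex interpolation, \eqref{main} and \eqref{inner} hold for real $k\in[1,4]$. Since $\tau+r$ is a time function, $w=0$ for $\tau\le1/8$, $r<3/8$. Hence \eqref{ext2} follows from \eqref{inner} with $\nu=\frac12-\de$, and from \eqref{main} for $\tau\le1/8$.

Next, sum \eqref{inner} with $\nu=\pm1/4$ over the dyadic radii above $\mu$. Since $w$ vanishes at infinity, this gives $\|w\|_{H^{k+1}_\mu}\les\La^{-2+2\de}$. All assertions for $\mu\le\La/8$ follow.

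For larger $\mu$, consider $D\psi=\psi(r)-\psi(r/2)=\int_{r/2}^rz\,dr'/r'$. By \eqref{main} with $\nu=-\frac12+\de$,
\begin{align*}
\|D\psi\|_{L^\infty(I_\La)H^k_\mu}&\les\La^{-1+2\de}(\La/\mu)^{\frac12-\de},\\
\La^{-\frac12}\|D\psi\|_{L^2(I_\La)H^{k+1}_\mu}&\les\La^{-1+2\de}(\mu/\La)^\de .
\end{align*}
If $k>1$, the first bound also holds in $L^\infty_\mu$, as $H^k(\Sp^2)\subset L^\infty$. Interpolating the two bounds produces the factor $(\La/\mu)^{(1-\theta)/2-\de}$, which is summable over dyadic $\mu\gtrsim\La$. Telescoping from $\mu=\La/8$ completes the proof.

\subsection{Proof of Lemma \ref{loc}}
Let $k$ be an integer. Fix $n$, and let $\|\cdot\|_{U}$ be the $L^2$ norm on $\{\tau\le n,\ r\in U\}$ for the measure $e^{(\tau-n)/2}d\tau\,dy$. We claim that if $G=0$ for $r\le1$, then
\begin{equation}\label{locreg}
\|\pa^{\le k}\pa w\|_{(1/2,8)}\les\|\nabla_yw\|_{(0,8)}+\|\nabla_y^{\le k}\nabla_yw\|_{(1/2,8)}+\|\pa^{\le k}G\|_{(0,8)}.
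\end{equation}

We use two multipliers on a function $v$ which vanishes in the past. In both cases the boundary term at $\tau=n$ has the good sign. The first multiplier is $(8-r)\pa_\tau v$. The term $2r^{-1}\pa_\tau\pa_r(rv)$ produces $|\pa_\tau v|^2$, and we get
\begin{equation}\label{m1}
\|\pa_\tau v\|_{(0,8)}\les\|\nabla_yv\|_{(0,8)}+\|\cP v\|_{(0,8)}.
\end{equation}
For the second, suppose $\cP v=0$ for $r\le1$, where $\cP$ is flat. We use $f(r)r^{-1}\pa_r(rv)$, with $f\ge0$ supported in $r<1$ and $f=r$ for $r\le1/2$. In $r\le1/2$ the bulk term is $\frac12(|\pa_r(rv)|^2+|\nabla_\omega v|^2)\,dr\,d\omega$, and the weight costs at most $\frac14|\pa_r(rv)|^2$. Thus
\begin{equation}\label{m2}
\|\nabla_yv\|_{(0,1/2)}\les\|\nabla_y^{\le1}v\|_{(1/2,1)}.
\end{equation}

We now bound $\pa_\tau^j\pa_r^i\Omega^\alpha w$, of total order between $1$ and $k+1$, by induction on $j$. The case $j=0$ is given. If $j\ge1$ and $i=0$, apply \eqref{m1} to $v=\pa_\tau^{j-1}\Omega^\alpha w$, together with \eqref{m2} when $v\ne w$. The commutator with $\cP$ vanishes for $r\le1$. It contains between $1$ and $k+1$ derivatives of $w$, fewer than $j$ of them in $\tau$. If $j,i\ge1$, the equation $2\pa_\tau\pa_rw=-2r^{-1}\pa_\tau w+\cA w+G$ lowers $i$ or $j$. This proves \eqref{locreg}.

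Insert \eqref{ext2} in \eqref{locreg}, and sum over unit intervals. This gives (1). It also gives (2), after splitting $G$ into finitely many boxes and using \eqref{ext1} for $w$ itself. Real $k$ follows by interpolation.

For (3), split $G$ into pieces supported in unit intervals of $\tau$, and the solution of each piece according to the dyadic delay $\La$. By Proposition \ref{ext}, a piece of norm one contributes $O(\La^{1/b-1+2\de})$ to the $\ell^b$ norm at delay $\La$. Group the pieces into blocks of length $\La$, and use H\"older's inequality in each block. The outputs of different blocks have bounded overlap, and $b_1\le b$. So the total contribution at delay $\La$ is $O(\La^{1/b-1/b_1+2\de})=O(\La^{-\de})$, which is summable.

\subsection{Proof of Proposition \ref{int}}
By a partition of unity it suffices to study $\phi=\cS G$, where $G$ is supported in $|t-j|\le1$ and $\|G\|_{H^k}\le1$. Let $k$ be an integer, and set
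\[
d^k_n=\|\phi\|_{H^k(\cD_n)}+\|\phi\|_{H^{k+1}(\cC_n)}+\|G\|_{H^k(|t-n|<1)}.
\]
By \eqref{H2},
\begin{equation}\label{base}
\|d^k\|_{\ell^2}+\|\phi\|_{\ell^\infty H^{k+1}(\cD)}\les1.
\end{equation}
The key point is that \eqref{H2} can be restarted. For $m\ge j+t_*+2$ we claim that
\begin{equation}\label{restart}
\|d^{k-1}\|_{\ell^2(n\ge m+2)}+\sup_{n\ge m+2}\|\phi\|_{H^k(\cD_n)}\les\sum_{n\le m+1}\jb{m-n}^{-1+2\de}d^k_n.
\end{equation}

Let $\vartheta(t)$ be $1$ for $t\le m-\frac12$ and $0$ for $t\ge m+\frac12$. Solve $\cP w=\vartheta\cP(\chi_1\phi)$. The source is supported in $3\le r\le9$, and its $H^k$ norm on the $n$th slab is $O(d^k_n)$. By Lemma \ref{loc}(2), the right side of \eqref{restart} bounds
\[
\sum_{n\ge m-t_*-2}\|w\|_{H^{k+1}(\cC_n)}.
\]
Now consider
\[
\phi'=\phi-\vartheta(1-\chi_1)\phi-\chi_0w=(1-\vartheta)(1-\chi_1)\phi+\chi_0(\chi_1\phi-w).
\]
By Lemma \ref{coord}(4), $\phi'$ vanishes for $t\le m-1-t_*$. It satisfies the boundary condition, if there is one, and
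\[
\square_\g\phi'=-[\square_\g,\vartheta](1-\chi_1)\phi-[\square_\g,\chi_0]w.
\]
Hence $\|\pa^{\le k-1}\square_\g\phi'\|_{L^1L^2}$ is also bounded by the right side of \eqref{restart}. Since $\phi=\phi'+\chi_0w$ for $t\ge m+1$, the claim follows from \eqref{H2} at the level $k-1$.

For large $L$, take the mean square of \eqref{restart} over $j+L/2\le m\le j+L-2$. By Young's inequality and \eqref{base},
\begin{equation}\label{tail}
\|d^{k-1}\|_{\ell^2(n\ge j+L)}\les L^{-1/2+2\de}.
\end{equation}
Thus $d^{k-1}$ is bounded in $\ell^b$ for $1/b=1-3\de$. Interpolate this bound and \eqref{base}, first in $k$ and then in the Sobolev exponent. Summing over $j$, we obtain \eqref{int1} and its version on $\cC$.

For $k=4$, \eqref{tail} gives $\|d^3\|_{\ell^1(n\le j+L)}\les L^{2\de}$. Averaging \eqref{restart} at the level $3$ over the same $m$, we get the pointwise bound $\|\phi\|_{H^3(\cD_n)}\les\jb{n-j}^{-1+4\de}$. Young's inequality now proves \eqref{int2}.

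\subsection{Proof of \eqref{Linf}--\eqref{Y}}\label{ss:ass}
We prove the estimates with $10\de$ in place of $\de$. Multiplication by $\chi_T$ is uniformly bounded in all the norms involved.

Extend $G|_\cD$ across $r=8$ by reflection in $r$ at fixed $(\tau,\omega)$. This gives a function $G^i$ which vanishes for $r>9$, with $\|G^i\|_{\ell^1H^k}\les[G]_1$. Then $G-G^i$ vanishes for $r<8$. Let $\cP w=-J(G-G^i)$. Let $c_j$ be the mean of $w$ on $\cC_j$, and let $\vartheta_j(t)$ be a partition of unity subordinate to the slabs. By Lemma \ref{coord}(4), $\chi_0w$ vanishes for $t\le t_*$. Therefore
\[
\cS G=\chi_0w+\cS G_1+\cS G_2,
\]
where
\[
G_1=G^i-\sum_j\vartheta_j[\square_\g,\chi_0](w-c_j),\qquad G_2=-\sum_jc_j\vartheta_j\square_\g\chi_0 .
\]

\prt{Part 1: The direct wave}
Split $G-G^i$ dyadically in $r$, and then into the boxes of Proposition \ref{ext}. The norms of the boxes of size $\la$ add up to $O([G]_\la)$, with an additional $O([G]_1)$ when $\la\le16$. Let $w_\la$ be the wave they generate. For simplicity we write the bounds without this additional term, which is $O(\cN)$.

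Proposition \ref{ext} gives $|w_\la|\les\la^{-1}[G]_\la$. With $\theta=\max(0,l-k)$, it also gives
\[
\|w_\la\|_{Y^*_\mu}\les\min(1,\mu/\la)\max(\mu,\la)^{1/a}[G]_\la,\qquad\mu\ge8.
\]
Here we use the $L^\infty H^{k+1}_\mu$ bound on the $I_\La$ with $\La\ge8\mu$, and \eqref{ext1} on the others. If $l-k<2/a$, then for all $b$ near $a$,
\[
\mu\|w_\la\|_{L^b_\tau(H^l_\mu\cap L^\infty_\mu)}\les\min(1,\mu/\la)\la^{1/b}[G]_\la .
\]
The terms with $\la>\mu$ are summed by H\"older's inequality. For $\la\le\mu$ we use two exponents $b_0<a<b_1$ and real interpolation. The spaces $\ell^1$ with weights $\la^{1/b_0}$ and $\la^{1/b_1}$ interpolate to $\ell^a$ with weight $\la^{1/a}$, while $L^{b_0}$ and $L^{b_1}$ interpolate to $L^a$; see \cite[Theorems 5.6.1 and 5.2.1]{BL}. This yields the first term in \eqref{Y}.

In the compact region, Lemma \ref{loc}(1), Poincar\'e's inequality and \eqref{ext1} give
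\begin{equation}\label{G12}
\sum_j\|w-c_j\|_{H^{k+1}(\cC_j)}+\|G_1\|_{\ell^1H^k}\les\cN,\qquad \|c_j\|_{\ell^b}\les\sum_\la\la^{-1+1/b}[G]_\la
\end{equation}
for $1\le b\le\infty$. In particular $\|\chi_0w\|_{Y_1}\les\cN+\cN'$, where
\[
\cN'=\sum_\la\la^{-1+1/a+8\de}[G]_\la .
\]
Since $\mu\ge1$ and $1/a\le1-10\de$, the quantities $\cN'$ and $\mu^{1/a}\cN'$ are bounded by the first terms of \eqref{Y} and \eqref{Ystar} respectively.

\prt{Part 2: The scattered waves}
Note that
\[
\frac1a-\frac{k+1-s}2=\frac{l-a(k-1)}{2a}.
\]
By \eqref{int1}, \eqref{G12} and H\"older's inequality over $O(T)$ slabs, $\|\chi_T\cS G_1\|_{Y_1}\les T^e\cN$. By \eqref{int2}, $\|\cS G_2\|_{Y_1}\les\cN'$.

For $r\ge4$ and $i=1,2$, the function $\cS G_i$ coincides with the solution of
\[
\cP w_i=-J(\chi_1G_i+[\square_\g,\chi_1]\cS G_i).
\]
By Lemma \ref{coord}(4), cutting this source off at $t=2T+t_*+1$ does not change $w_i$ on the support of $\chi_T$. We apply Lemma \ref{loc}(3) with the following choices.

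For $w_2$, take regularity $l$, $\theta=0$ and $b=a$. By \eqref{int2} and \eqref{G12}, the source is $O(\cN')$ in $\ell^{b_1}H^2$.

For $w_1$, take regularity $k'=\min(k,l)$, $\theta=l-k'$ and $b=\min(a,2/\theta)$. By Proposition \ref{int} on $\cC$ and H\"older's inequality, the source is $O(T^{e'}\cN)$ in $\ell^{b_1}H^{k'}$, where
\[
e'=\max\Big\{0,\frac1b-\min\Big(1,\frac{k+1-k'}2\Big)+6\de\Big\}.
\]
If $b=a$, then $e'\le e$ because $k'<s$. Otherwise $k'=k$ and $1/b=\theta/2<1/2$, so $e'=0$.

The left side of Lemma \ref{loc}(3) dominates $\mu^{-1/a}\|\cdot\|_{Y_\mu^*}$ whenever $b\le a$, and $\|\cdot\|_{Y_\mu}$ when $b=a$. This proves \eqref{Ystar} and \eqref{Y}.

For \eqref{Linf}, use Lemma \ref{loc}(3) with regularity $k'$, $\theta=0$ and $b=\infty$; the sources are then $O(\cN)$. In $\cD$, use the bounds for $\cS G_1$ in $\ell^\infty H^{k+1}$ and for $\cS G_2$ in $\ell^\infty H^3$. Both spaces embed in $L^\infty$. \qed

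\section{Restatement and proof of Theorem \ref{T2}}\label{S4}

\subsection{Restatement and a corollary}

\begin{thm}\label{T3}
Assume \eqref{H1}, \eqref{H2} and \eqref{Fp}, and let $1<p_1\le p_2$. There are $c,\ep_0>0$ with the following property. If
\[
\sum_\iota\|\jb x^5\nabla^{\le4}f_\iota\|_{L^2}+\|\jb x^5\nabla^{\le3}g_\iota\|_{L^2}=\ep\le\ep_0,
\]
then \eqref{sys} has a solution in $C([0,T_\ep);H^2)\cap C^1([0,T_\ep);H^1)$, with $T_\ep$ given by \eqref{life}, and $\|u\|_{L^\infty}\les\ep$. It is unique among bounded solutions in this class.
\end{thm}

The hypotheses hold on Schwarzschild and slowly rotating Kerr space-times \cite{MW,Wang}. This gives the following.

\begin{coro}
On these space-times, small solutions of \eqref{sys} are global whenever $1<p_1\le p_2$ and $p_2>\frac{3p_1+1}{p_1(p_1-1)}$.
\end{coro}

\subsection{Preparation}
We write $p=p_1$ and $q=p_2$. Multiplying the nonlinearities by a cutoff near $u=0$, we may assume that they have compact support and satisfy \eqref{Fp} for all $u\ne0$. They are then globally Lipschitz, so the modified problem has a unique global solution $u$ in $CH^2\cap C^1H^1$. It suffices to prove that $|u|\les\ep$ for $t<T_\ep$.

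Put $\beta=2+1/p-q$ and $\gamma=2+1/q-p$. Direct calculation gives
\begin{gather}
\beta+q\gamma=\sigma(pq-1)=3+1/p-q(p-1),\label{id1}\\
\sigma(q-1)-\beta=\frac{(q-p)(q+1/p)}{pq-1},\qquad
\sigma(q-1)-\beta-1=\frac{q(q-2p+1/p)}{pq-1}.\label{id2}
\end{gather}
In particular $q\gamma\ge\sigma q(p-1)$, with strict inequality if $p<q$. So $\gamma>0$ when $\sigma\ge0$, except at $p=q=1+\sqrt2$, where $\beta=\gamma=0$.

The modified $F_p$ also satisfies \eqref{Fp} with any smaller exponent. When $\sigma<0$, we lower $p$ until $\sigma$ is negative but close to zero. Thus we may assume $p<q$ and $\gamma>0$ in that case.

For a small $\eta>0$, we choose the regularities of the two sources as
\[
(k_1,k_2)=\begin{cases}(\min(p,2)-\eta,\ 2-\eta^2),&q>2,\\(1+\eta,\ 1+\eta),&q\le2.\end{cases}
\]
Then $1<k_\iota<\min(p_\iota,2)$ and $k_1\le k_2$. For the $\iota$th equation we use Theorem \ref{T1} with $(a,k,l)=(p_\hi,k_\iota,k_\hi)$, and call the resulting exponent $e_\iota$. The number $\de$ is chosen after $\eta$.

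The second component is measured in $Y_\mu$. For the first component we distinguish two cases.
\begin{itemize}
\item If $q(2-p)<2$, then $k_2-k_1<2/q$. We set $\|\cdot\|_\mu=\|\cdot\|_{Y_\mu}$ and $\kappa=0$.
\item Otherwise $p<2<q$ and $q\ge2/(2-p)\ge2p$. We set $\|\cdot\|_\mu=\|\cdot\|_{Y^*_\mu}$ and $\kappa=1$.
\end{itemize}
By \eqref{id2}, in both cases
\begin{equation}\label{bk}
\beta+\kappa\le\sigma(q-1),\qquad\text{with equality only if }p=q.
\end{equation}

We need a composition estimate of a standard type; compare \cite{GOV}. Its proof is in Section \ref{ss:comp}.

\begin{lemma}\label{comp}
Let $a>1$ and $1<l<\min(a,2)$, and let $F$ satisfy \eqref{Fp} with exponent $a$ for all $u\neq0$. On a bounded Lipschitz domain,
\[
\|F(\phi)\|_{H^l}\les\|\phi\|_{L^\infty}^{a-1}\|\phi\|_{H^l}.
\]
In dimension four, also $\|F(\phi)\|_{H^l}\les\|\phi\|_{H^s}^a$ with $s=2-(2-l)/a$.
\end{lemma}

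By H\"older's inequality in $\tau$, the lemma gives, for all $\la$,
\begin{equation}\label{nl}
[F_p(U_2)]_\la\les\la^{2-p}\|U_2\|_{Y_\la}^p,\qquad [F_q(U_1)]_\la\les\la^{2-q}\|U_1\|_\la^q .
\end{equation}

Next we turn the data into a source. Let $u^0$ be the linear solution with the given data, and consider the fixed interval $0\le t\le2t_*+2$. There, weighted energy estimates give
\[
\|\jb x^5\pa^{\le4}u^0\|_{L^\infty L^2}+\|\jb x^5\pa^{\le2}u\|_{L^\infty L^2}+\|u\|_{L^\infty}\les\ep .
\]
By Lemma \ref{comp} on unit cubes, $\jb x^5F_{p_\iota}(u_\hi)$ is $O(\ep^{p_\iota})$ in the space-time norm $H^{k_\iota}$. Interpolating the linear energy estimates, $\jb x^5(u_\iota-u_\iota^0)$ is $O(\ep^{p_\iota})$ in $H^{k_\iota+1}$. In the Dirichlet case this uses that the source vanishes near $\{0\}\times\pa\mathcal K$.

Let $\vartheta(t)$ increase smoothly from $0$ to $1$ on $[2t_*,2t_*+1]$. Then
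\[
\square_\g(\vartheta u_\iota)=F_{p_\iota}(\vartheta u_\hi)+H^0_\iota+H^1_\iota,
\]
where
\[
H^0_\iota=[\square_\g,\vartheta]u^0_\iota,\qquad H^1_\iota=[\square_\g,\vartheta](u_\iota-u^0_\iota)+\vartheta F_{p_\iota}(u_\hi)-F_{p_\iota}(\vartheta u_\hi).
\]
A function $H$ supported in this unit time interval satisfies $[H]_\la\les\la^{k+1}\|H\|_{H^k(r\sim\la)}$, by the Cauchy--Schwarz inequality in $\tau$. Hence
\begin{equation}\label{H}
[H^0_\iota]_\la\les\ep\la^{-1}\quad(k=3),\qquad [H^1_\iota]_\la\les\ep^{p_\iota}\la^{-2}\quad(k=k_\iota).
\end{equation}
We estimate $\cS H^0_\iota$ by Theorem \ref{T1} with $k=3$, for which $e=0$.

Let $T=T_\ep$ if $\sigma\ge0$, and let $T$ be any large number if $\sigma<0$. Define
\[
\Psi_\iota(U)=\chi_T\cS\big(F_{p_\iota}(U)+H^0_\iota+H^1_\iota\big).
\]
The following lemma is proved in Section \ref{ss:ball}.

\begin{lemma}\label{ball}
There are $K,c,\ep_0>0$, independent of $T$, such that the following holds for $\ep\le\ep_0$. Suppose that $U_2$ is supported in $\operatorname{supp}\chi_T$, vanishes for $t\le2t_*$, and $\sup_\mu\|U_2\|_{Y_\mu}\le K\ep$. Then $U_1=\Psi_1(U_2)$ and $U_2'=\Psi_2(U_1)$ satisfy
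\[
\sup_\mu\|U_2'\|_{Y_\mu}\le K\ep,\qquad\|U_1\|_{L^\infty}+\|U'_2\|_{L^\infty}\les\ep .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{T3}}
Iterate $\Psi_2\circ\Psi_1$, starting from $0$. The nonlinearities are globally Lipschitz and $T$ is finite. By the energy estimate, the iterates converge in $L^\infty_tL^2_x$ to a pair with $U_\iota=\Psi_\iota(U_\hi)$. By Lemma \ref{ball}, $|U|\les\ep$.

The speed of propagation is less than $2$ for large $|x|$. So the region $\{t\le T,\ |x|+2t\le6T\}$ contains its own causal past, and $\chi_T=1$ on it. By uniqueness $U=\vartheta u$ there. Since $|u|\les\ep$ is already known for $t\le2t_*+1$, it holds throughout this region.

It remains to treat $\{t\le T,\ |x|\ge T+2t\}$. Put $\alpha_\iota=2(p_\iota+1)/(pq-1)$ and $\tilde u_\iota=T^{\alpha_\iota}u_\iota(T\,\cdot)$. We have $\alpha_2=\sigma+1+1/p$ and $0\le\alpha_2-\alpha_1<2$. The rescaled nonlinearities satisfy \eqref{Fp} uniformly in $T$, and the rescaled metric is uniformly smooth on $|x|\ge1$. There the rescaled data have norm $O(\ep T^{\alpha_2-9/2})$ in $H^2\times H^1$. This is small, since $\ep T^\sigma\le1$. The $H^2$ energy estimate on $\{t\le1,\ |x|\ge1+2t\}$ and Sobolev's inequality give $|\tilde u|\les\ep T^{\alpha_2-9/2}$, and so $|u|\les\ep$.

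The two regions cover $\{t\le T\}$, and the bounds do not depend on $T$. Uniqueness follows from the energy estimate, as the $F_{p_\iota}$ are locally Lipschitz. \qed

\subsection{Proof of Lemma \ref{comp}}\label{ss:comp}
By extension we may work in the whole space. Let $m=\min(a,2)$ and $\phi_\pm=\phi(\cdot\pm h)$. By \eqref{Fp}, $|F'(v)-F'(v')|\les|v-v'|^{m-1}(|v|+|v'|)^{a-m}$. Hence
\begin{multline*}
|F(\phi_+)-2F(\phi)+F(\phi_-)|\les|\phi|^{a-1}|\phi_+-2\phi+\phi_-|\\
+\sum_\pm(|\phi|+|\phi_\pm|)^{a-m}|\phi_\pm-\phi|^m .
\end{multline*}
Since $l<2$ and $l/m<1$, the characterization of Besov norms by differences gives
\[
\|F(\phi)\|_{H^l}\les\|\phi\|_{L^n}^{a-1}\|\phi\|_{B^l_{n_1,2}}+\|\phi\|_{L^n}^{a-m}\|\phi\|^m_{B^{l/m}_{n_2,2m}},
\]
where $\frac1{n_1}=\frac12-\frac{a-1}n$ and $\frac m{n_2}=\frac12-\frac{a-m}n$.

For the first assertion take $n=\infty$. H\"older's inequality on each Littlewood--Paley piece gives $\|\phi\|^m_{B^{l/m}_{2m,2m}}\les\|\phi\|_{L^\infty}^{m-1}\|\phi\|_{H^l}$.

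For the second take $\frac1n=\frac{2-s}4$. Then $\frac1{n_1}=\frac12-\frac{s-l}4$ and $\frac1{n_2}=\frac12-\frac{s-l/m}4$. By Sobolev embedding in $\R^4$, all three norms are bounded by $\|\phi\|_{H^s}$.

\subsection{Proof of Lemma \ref{ball}}\label{ss:ball}
We choose first $K$, then $c$, then $\ep_0$. Implicit constants do not depend on them. By \eqref{nl} and \eqref{H},
\[
[F_p(U_2)+H^1_1]_\la\les(K\ep)^p(\la^{2-p}1_{\la\les T}+\la^{-2}).
\]
As $\de<p-1$, the corresponding $\cN$ is $O((K\ep)^p)$. Thus $\|U_1\|_{L^\infty}\les\ep$. Theorem \ref{T1} also gives, for $\mu\les T$,
\begin{equation}\label{U1}
\|U_1\|_\mu\les\mu^{\kappa/q}\big(\ep+T^{e_1}(K\ep)^p\big)+(K\ep)^p\Gamma_\mu .
\end{equation}
Here $\Gamma_\mu=(\ln T)^{1/p}$ if $\gamma=0$, and
\[
\Gamma_\mu=\begin{cases}\mu^\gamma,&0<\gamma<1,\\ \mu^{1-\de}T^{\gamma-1+\de},&\gamma\ge1.\end{cases}
\]
We have taken $\de<1-\gamma$ when $\gamma<1$, and used $p<2$ when $\kappa=1$.

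Using \eqref{nl}, \eqref{H} and Theorem \ref{T1} once more, we get
\begin{equation}\label{U2}
\sup_\mu\|U_2'\|_{Y_\mu}+\|U_2'\|_{L^\infty}\le C_0\ep+C\mathcal I,
\end{equation}
where
\[
\mathcal I=\big\|\la^\beta\|U_1\|_\la^q\big\|_{\ell^p(\la\les T)}+T^{e_2}\Big(\ep^q+\sum_{\la\les T}\la^{1-q+\de}\|U_1\|_\la^q\Big).
\]
We take $K=2C_0$. It remains to show that $\mathcal I/\ep$ is small. Note that $\ep T^\sigma=c^\sigma$ when $\sigma>0$.

\prt{Case 1: $q\le2$}
Here $\sigma>0$ and $\kappa=0$. Moreover
\[
e_1\le\frac1{2q}+\de<\frac1q\le\gamma,\qquad e_2\le\frac1{2p}+\de<\frac1p\le\beta.
\]
So $\sup_\mu\|U_1\|_\mu\les\ep+(K\ep)^pT^\gamma$. By \eqref{id1} and \eqref{bk},
\[
\mathcal I\les T^\beta\big(\ep+(K\ep)^pT^\gamma\big)^q\les\ep(\ep T^\sigma)^{q-1}+K^{pq}\ep(\ep T^\sigma)^{pq-1},
\]
which suffices for small $c$.

\prt{Case 2: $q>2$ and $\gamma>0$}
Since $k_1<p(k_2-1)$, we have $e_2=0$. The sum in $\mathcal I$ is then dominated by the first term of $\mathcal I$, as $1-q+\de<\beta$. By \eqref{U1},
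\begin{equation}\label{three}
\mathcal I\les\ep^q\|\la^{\beta+\kappa}\|_{\ell^p}+(K\ep)^{pq}T^{qe_1}\|\la^{\beta+\kappa}\|_{\ell^p}+(K\ep)^{pq}\|\la^\beta\Gamma_\la^q\|_{\ell^p},
\end{equation}
with all norms taken over $\la\les T$.

By \eqref{bk}, the first term is $O(\ep(\ep T^\sigma)^{q-1})$ if $\sigma>0$. If $\sigma\le0$, then $p<q$, and this term is $O(\ep^q)$.

If $q(\min(p,2)-1)>2$, then $e_1=0$, and the second term is smaller than the first. Otherwise $x:=q(p-1)\le2<q$, so $\sigma>0$, and $qe_1=1-x/2+O(\eta+\de)$. We have
\[
1-\frac x2+\max(0,\beta+1)<3+\frac1p-x=\sigma(pq-1).
\]
Indeed, this inequality amounts to $x/2<2+1/p$ together with $1+x/2<q$. So in this case the second term is $O(K^{pq}\ep(\ep T^\sigma)^{pq-1})$.

For the third term, \eqref{id1} gives
\[
\|\la^\beta\Gamma_\la^q\|_{\ell^p}\les\begin{cases}T^{\sigma(pq-1)},&\sigma>0,\\(\ln T)^{1/p},&\sigma=0,\\1,&\sigma<0.\end{cases}
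\]
When $\gamma\ge1$, we use here that $\beta+q(1-\de)=2+1/p-q\de>0$. For $\sigma=0$, our choice of $T$ gives $\ep^{pq-1}(\ln T)^{1/p}=c^{1/p}$. Hence each term in \eqref{three} is a small multiple of $\ep$.

\prt{Case 3: $p=q=1+\sqrt2$}
Now $\beta=\gamma=\kappa=e_1=e_2=0$ and $\ep^{p-1}(\ln T)^{1/p}=c^{1/p}$. For small $c$, \eqref{U1} gives $\sup_\mu\|U_1\|_\mu\les\ep$. Then $\mathcal I\les\ep^p(\ln T)^{1/p}=c^{1/p}\ep$. This completes the proof of the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AMW} E. Adamson, J. Metcalfe and C. Wang, \emph{The Strauss conjecture for the wave equation with scattering damping}, arXiv:2610.14614.

\bibitem{AKT} R. Agemi, Y. Kurokawa and H. Takamura, \emph{Critical curve for $p$-$q$ systems of nonlinear wave equations in three space dimensions}, J. Differential Equations 167 (2000), 87--133.

\bibitem{AAG} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{A vector field approach to almost-sharp decay for the wave equation on spherically symmetric, stationary spacetimes}, Ann. PDE 4 (2018).

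\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010.

\bibitem{DFW} W. Dai, D. Fang and C. Wang, \emph{Lifespan of solutions to the Strauss type wave system on asymptotically flat space-times}, arXiv:2010.04309.

\bibitem{DGM} D. Del Santo, V. Georgiev and E. Mitidieri, \emph{Global existence of the solutions and formation of singularities for a class of hyperbolic systems}, Geometrical optics and related topics, Birkh\"auser, 1997, 117--140.

\bibitem{GOV} J. Ginibre, T. Ozawa and G. Velo, \emph{On the existence of the wave operators for a class of nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 211--239.

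\bibitem{ISW} M. Ikeda, M. Sobajima and K. Wakasa, \emph{Blow-up phenomena of semilinear wave equations and their weakly coupled systems}, J. Differential Equations 267 (2019), 5165--5201.

\bibitem{John} F. John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. 28 (1979), 235--268.

\bibitem{LMSTW} H. Lindblad, J. Metcalfe, C. D. Sogge, M. Tohaneanu and C. Wang, \emph{The Strauss conjecture on Kerr black hole backgrounds}, arXiv:1304.4145.

\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{Long-time existence for small amplitude semilinear wave equations}, Amer. J. Math. 118 (1996), 1047--1135.

\bibitem{MS} J. Metcalfe and D. Spencer, \emph{Global existence for a coupled wave system related to the Strauss conjecture}, arXiv:1701.05642.

\bibitem{MW} J. Metcalfe and C. Wang, \emph{The Strauss conjecture on asymptotically flat space-times}, arXiv:1605.02157.

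\bibitem{Mos} G. Moschidis, \emph{The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications}, arXiv:1509.08489.

\bibitem{Oliver} J. Oliver, \emph{A vector field method for non-trapping, radiating spacetimes}, arXiv:1410.5154.

\bibitem{Schlue} V. Schlue, \emph{Decay of linear waves on higher-dimensional Schwarzschild black holes}, Anal. PDE 6 (2013), 515--600.

\bibitem{Wang} C. Wang, \emph{Long time existence for semilinear wave equations on asymptotically flat space-times}, arXiv:1504.05652.

\end{thebibliography}

\end{document}
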